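\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ii{\mathrm{i}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Sharp uniform bounds for the distribution of\\ negatively dependent sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the Littlewood--Offord problem for strongly Rayleigh vectors with a prescribed covariance. This class contains determinantal measures, random spanning trees and sampling without replacement. For arbitrary weights in an arbitrary abelian group, every atom of $S=a_1X_1+\cdots+a_mX_m$ is at most the probability that an explicit compound Poisson variable vanishes, and this is optimal for each covariance and each choice of weights. It follows that the bound of Baillon, Cominetti and Vaisman for independent Bernoulli trials holds for all these sums in torsion-free groups, with the same constant $\eta\approx0.4688$. We also obtain a Kolmogorov--Rogozin inequality in Hilbert space and sharp inequalities of Hal\'asz type. As an application we find the largest possible order of an atom of the weight of a random spanning tree in an expander with distinct edge weights.
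\end{abstract}

\section{Introduction}

Let $X=(X_1,\ldots,X_m)$ be a random vector with nonnegative integer entries whose sum is at most $n$. It is called \emph{strongly Rayleigh} if the polynomial $\EE(z_1^{X_1}\cdots z_m^{X_m})$ is stable, that is, has no zero with all the $z_i$ in the open upper half plane \cite{bbl,glp}. Examples include independent Bernoulli trials, the same trials conditioned on their sum, determinantal measures with Hermitian kernel, random spanning trees, and the symmetric exclusion process started from a fixed configuration \cite{bbl}. We ask how large an atom of
$$S=a_1X_1+\cdots+a_mX_m$$
can be, for weights $a_i$ in an abelian group $G$.

Put $X_0=n-(X_1+\cdots+X_m)$ and $a_0=0$, and define
$$c_{ij}=-\Cov(X_i,X_j)\quad(0\le i<j\le m),\qquad v=\sum_{i<j:\ a_i\ne a_j}c_{ij}.$$
The $c_{ij}$ are nonnegative and do not depend on $n$. Equivalently, $v=\frac12\sum_b\Var(M_b)$, where $M_b$ is the sum of those $X_i$, $0\le i\le m$, with $a_i=b$. Our main result compares $S$ with
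\begin{equation}\label{W}
W=\sum_{i<j}(N_{ij}-N'_{ij})(a_i-a_j),
\end{equation}
where all the $N_{ij},N'_{ij}$ are independent Poisson variables with means $c_{ij}/2$. We prove that
\begin{equation}\label{main}
\PP(S=x)\le\PP(W=0)\qquad\mbox{for all }x\in G,
\end{equation}
and that no better bound can be given in terms of the weights and the covariance. When $G$ is torsion-free this yields
\begin{equation}\label{uniform}
\sqrt v\;\PP(S=x)\le\eta=\max_{t\ge0}\sqrt t\,e^{-t}I_0(t)\approx0.4688,
\end{equation}
where $I_0$ is the modified Bessel function.

For independent Bernoulli trials with all weights equal to $1$ we have $v=\Var(S)$, and (\ref{uniform}) is the theorem of Baillon, Cominetti and Vaisman \cite{bcv}. They showed that a difference of Poisson variables is the worst case, and asked whether their bound extends to more general sums. By (\ref{main}), neither arbitrary weights nor strongly Rayleigh dependence changes the constant or the Poisson nature of the worst case.

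For independent summands there is a large theory of such estimates. It includes the inequalities of Erd\H os \cite{erd}, Kolmogorov--Rogozin \cite{rog}, S\'ark\"ozy--Szemer\'edi \cite{ss} and Hal\'asz \cite{hal}, and inverse theorems \cite{az,nv}. Sharp or asymptotically sharp forms are given in \cite{kan,jus,kur}, weighted Bernoulli sums are treated in \cite{mmr}, and comparisons with compound Poisson laws up to constants appear in \cite{ez,gz}. Dependent summands have been studied for particular models, such as Markov chains \cite{rao}, Ising models \cite{cha} and random permutations \cite{dnptv}.

For strongly Rayleigh vectors, concentration inequalities \cite{pp} and central limit theorems \cite{glp,ms} are known. These describe $S$ at scales which depend on the sizes of the weights. If all weights are $0$ or $1$, then $S$ has the law of a sum of independent Bernoulli trials and \cite{bcv} applies directly. For positive weights, the stochastic domination between consecutive levels proved in \cite{bbl} bounds the atoms of $S$ by those of $X_1+\cdots+X_m$, which gives nothing when this sum is constant, as it is for spanning trees. We are not aware of an earlier Littlewood--Offord theory for this class.

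We prove (\ref{main}) and (\ref{uniform}) in \S\ref{sharp}, where we also treat small balls and continuous determinantal processes. In \S\ref{optimal} we find the optimal bounds under three further constraints. The application to spanning trees is in \S\ref{trees}.

\section{A sharp uniform bound}\label{sharp}

Throughout, $D_u$ denotes the difference of two independent Poisson variables with mean $u/2$. Its characteristic function $e^{-u(1-\cos t)}$ is positive, so that
$$\max_k\PP(D_u=k)=\PP(D_u=0)=e^{-u}I_0(u).$$

\begin{theorem}\label{T}
Let $X$ be strongly Rayleigh and let $a_1,\ldots,a_m$ belong to an abelian group $G$.
\begin{itemize}
\item[(a)] For every $x\in G$ we have $\PP(S=x)\le\PP(W=0)$.
\item[(b)] For any weights and any numbers $c_{ij}\ge0$, the supremum of $\PP(S=x)$ over all $x$ and all strongly Rayleigh vectors with these $c_{ij}$ equals $\PP(W=0)$.
\item[(c)] If $G$ is torsion-free then $\PP(S=x)\le e^{-v}I_0(v)$, and hence (\ref{uniform}) holds. The first bound is optimal for every $v$, and so is the constant $\eta$.
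\end{itemize}
\end{theorem}

The generating function of $X$ does not factor, so we need a substitute for independence. We use two known results. First, the homogenization of a stable polynomial with nonnegative coefficients is stable \cite[Theorem 4.5]{bbl}. Thus
$$h(z)=\EE\big(z_0^{X_0}z_1^{X_1}\cdots z_m^{X_m}\big)$$
is stable and homogeneous of degree $n$, and $h(\one)=1$. The second is the theorem of Helton and Vinnikov \cite{hv}, in the form given in \cite{lpr}:

\smallskip
\noindent\emph{Let $p(t,r,s)$ be a real homogeneous polynomial of degree $n$ with $p(1,0,0)=1$, such that $p(\cdot,r,s)$ has only real zeros for all real $r,s$. Then $p(t,r,s)=\det(tI+rA+sB)$ for some real symmetric $n\times n$ matrices $A,B$.}
\smallskip

A stable polynomial in many variables need not be a determinant. However, a single complex point and the normalizing point $\one$ involve only three real directions, and this is all we need.

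\begin{lemma}\label{key}
We have $c_{ij}\ge0$ for all $i<j$. If $|z_0|=\cdots=|z_m|=1$ and $V(z)=\sum_{i<j}c_{ij}|z_i-z_j|^2$, then $V(z)\le n$ and
\begin{equation}\label{fourier}
|h(z)|\le\Big(1-\frac{V(z)}n\Big)^{n/2}\le e^{-V(z)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,y\in\RR^{m+1}$ and let $p(t,r,s)=h(t\one+rx+sy)$. For real $r,s$ this is a real polynomial in $t$ with no zeros in the upper half plane, so all its zeros are real. Hence $p=\det(tI+rA+sB)$ with $A,B$ real symmetric.

Let $w=rx+sy$ and $\mu_i=\EE X_i$. As $\varepsilon\to0$,
$$\log h(\one+\varepsilon w)=\varepsilon\sum_i\mu_iw_i+\frac{\varepsilon^2}2\Big(\Var\Big(\sum_iw_iX_i\Big)-\sum_i\mu_iw_i^2\Big)+O(\varepsilon^3).$$
Since $X_0+\cdots+X_m$ is constant,
\begin{equation}\label{var}
\Var\Big(\sum_iw_iX_i\Big)=\sum_{i<j}c_{ij}(w_i-w_j)^2.
\end{equation}
Comparing with the expansion of $\log\det(I+\varepsilon(rA+sB))$ we obtain
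\begin{equation}\label{trace}
\tr\big((rA+sB)^2\big)=\sum_i\mu_iw_i^2-\sum_{i<j}c_{ij}(w_i-w_j)^2.
\end{equation}

Take first the unit vectors $x=e_i$ and $y=e_j$. Then $\det(tI+A)=h(t\one+e_i)>0$ for all $t>0$, so $A$ is positive semidefinite, and so is $B$. The coefficient of $rs$ in (\ref{trace}) gives $c_{ij}=\tr(AB)\ge0$.

Take next for $x$ and $y$ the real and imaginary parts of $z$, and put $Z=A+\ii B$. Then $h(z)=p(0,1,\ii)=\det Z$. Since $\sum_i\mu_i=n$, formula (\ref{trace}) gives
$$\tr(Z^*Z)=\tr(A^2)+\tr(B^2)=n-V(z).$$
The arithmetic-geometric mean inequality for the eigenvalues of $Z^*Z$ now yields $|h(z)|^2\le(1-V(z)/n)^n$.
\end{proof}

\noindent{\sc Remark 1.} The inequalities $c_{ij}\ge0$ are known \cite{bbl}. The estimate (\ref{fourier}) is of the kind introduced by Sz\'asz for stable polynomials. Multivariate versions appear in \cite{bb,kne}, and the use of determinantal representations to prove them is due to Knese \cite{kne}. What matters here is that $e^{-V/2}$ is exactly the characteristic function of a compound Poisson vector with the same covariance as $X$.

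\begin{proof}[Proof of Theorem \ref{T}]
(a) We may assume that $G$ is generated by the $a_i$. Let $\chi$ be a character of $G$. Lemma \ref{key} with $z_i=\chi(a_i)$ gives
\begin{equation}\label{char}
|\EE\chi(S)|\le\exp\Big(-\sum_{i<j}c_{ij}\big(1-\mathrm{Re}\,\chi(a_i-a_j)\big)\Big)=\EE\chi(W).
\end{equation}
Integrating against the Haar probability measure of the compact dual group,
$$\PP(S=x)=\int\overline{\chi(x)}\,\EE\chi(S)\,d\chi\le\int\EE\chi(W)\,d\chi=\PP(W=0).$$

(b) For large $k$ choose $p_{ij}\in[0,\frac12]$ and $q_{ij}=1-p_{ij}$ with $2kp_{ij}q_{ij}=c_{ij}$. Let $(X_0,\ldots,X_m)$ have the generating function
$$\prod_{i<j}(p_{ij}z_i+q_{ij}z_j)^k(q_{ij}z_i+p_{ij}z_j)^k.$$
This is a product of linear forms with nonnegative coefficients, so $X$ is strongly Rayleigh. The pair $(i,j)$ contributes $k+U_{ij}-U'_{ij}$ to $X_i$ and $k-U_{ij}+U'_{ij}$ to $X_j$, where the $U_{ij},U'_{ij}$ are independent Binomials $B(k,p_{ij})$. Therefore $\Cov(X_i,X_j)=-c_{ij}$, and for some nonrandom $x_k\in G$
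$$S=x_k+\sum_{i<j}(U_{ij}-U'_{ij})(a_i-a_j).$$
Since $kp_{ij}\to c_{ij}/2$, the Binomials converge in total variation to the Poisson variables in (\ref{W}). Thus $\PP(S=x_k)\to\PP(W=0)$.

(c) Let $J$ be any set of pairs with $u=\sum_Jc_{ij}>0$. Discarding the other pairs in (\ref{char}) and using the convexity of the exponential, we get
\begin{equation}\label{jensen}
|\EE\chi(S)|\le\sum_{(i,j)\in J}\frac{c_{ij}}u\;\EE\chi\big(D_u(a_i-a_j)\big).
\end{equation}
The case $v=0$ is trivial, so we may take $J=\{(i,j):a_i\ne a_j\}$ and $u=v$. In a torsion-free group $D_v(a_i-a_j)$ then vanishes only if $D_v=0$, and integration over $\chi$ gives $\PP(S=x)\le\PP(D_v=0)$. Optimality follows from (b) with $G=\ZZ$, $m=1$, $a_1=1$ and $c_{01}=v$.
\end{proof}

\noindent{\sc Remark 2.} Pairwise negative correlation is not enough for (\ref{uniform}). For even $m$, let $X$ be uniform on the $0$-$1$ vectors with $m/2$ ones with probability $1-\frac1m$, and uniform on the two constant $0$-$1$ vectors otherwise. The coordinates are uncorrelated. With unit weights $v=m/4$, while $\PP(S=m/2)=1-\frac1m$.

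\vspace{2ex}
\noindent{\sc Remark 3.} Nor can stability be relaxed to the Lorentzian property of \cite{bh}. For a form of degree $n$ with positive coefficients, this property says that the Hessian of every partial derivative of order $n-2$ has at most one positive eigenvalue. Take $(a_0,a_1,a_2)=(0,1,-1)$, $0<\varepsilon<1$ and $Q_{ij}=-\log(1-\varepsilon a_ia_j)$. For $x\in\NN^3$ with sum $3k$ let
$$\PP\big((X_0,X_1,X_2)=x\big)\ \propto\ \frac{\exp\big(-\frac12(x-k\one)^TQ(x-k\one)\big)}{x_0!\,x_1!\,x_2!}.$$
Each of the Hessians is congruent to $(e^{-Q_{ij}})=(1-\varepsilon a_ia_j)$, so the generating function is Lorentzian. As $k\to\infty$, dominated convergence shows that $(S,X_0-k)$ converges, together with its moments, to the law proportional to $e^{-\alpha s^2-\beta y^2}$ on $\{(s,y)\in\ZZ^2:s\equiv y\bmod 2\}$. Here $\alpha=\frac14\log\frac{1+\varepsilon}{1-\varepsilon}$ and $\beta=-\frac14\log(1-\varepsilon^2)$. For small $\varepsilon$ the limit has $\PP(S=0)$ of order $\varepsilon^{1/2}$ and $\Var(X_0)$ of order $\varepsilon^{-2}$. Since $v\ge\frac12\Var(X_0)$, the product $\sqrt v\,\PP(S=0)$ is unbounded.

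\subsection{Extension to small balls and point processes}

Inequality (\ref{jensen}) also controls the concentration function, with no dependence on the dimension.

\begin{corollary}\label{KR}
Let the weights belong to a real Hilbert space, let $\ell>0$, and let $u$ be the sum of the $c_{ij}$ over the pairs with $\|a_i-a_j\|\ge\ell$. If $u>0$, then for every $x$
\begin{equation}\label{ball}
\PP(\|S-x\|\le\ell/2)\le2.1\,e^{-u}I_0(u)<\frac1{\sqrt u}.
\end{equation}
For real weights and $0\le r<\ell$ we also have
\begin{equation}\label{line}
\PP(|S-x|\le r)\le\frac{\ell}{\ell-r}\,e^{-u}I_0(u).
\end{equation}
\end{corollary}

\begin{proof}
We work in the finite dimensional span of $x$ and the $a_i$. Let $f\ge0$ be the Fourier transform of a finite positive measure. Integrating (\ref{jensen}) against this measure gives
$$\EE f(S-x)\le\sup_{\|b\|\ge\ell}\EE f(D_ub)\le e^{-u}I_0(u)\sup_{\|b\|\ge\ell}\sum_{k\in\ZZ}f(kb).$$
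For (\ref{ball}) take $f(s)=\exp(\frac12-2\|s\|^2/\ell^2)$, which is at least $1$ when $\|s\|\le\ell/2$. We have $e^{1/2}\sum_ke^{-2k^2}<2.1$ and $2.1\,\eta<1$. For (\ref{line}) take $f(s)=(\ell-|s|)_+/(\ell-r)$, which is the Fourier transform of a multiple of the Fej\'er kernel.
\end{proof}

The factor $2$ given by (\ref{line}) for $r=\ell/2$ is optimal, as one sees from two central atoms of a Binomial $B(n,\frac12)$ with $n\to\infty$. In particular, the factor $2.1$ in (\ref{ball}) cannot be lowered below $2$.

These bounds pass to continuous models, such as the eigenvalues of unitary invariant random matrices. Let $\Xi$ be a determinantal point process whose kernel is $K(s,t)=\sum_k\lambda_k\phi_k(s)\overline{\phi_k(t)}$, with the $\phi_k$ orthonormal, $0\le\lambda_k\le1$ and $\sum_k\lambda_k<\infty$ (see \cite{hkpv}). Put $\kappa(s)=\sum_k\lambda_k(1-\lambda_k)|\phi_k(s)|^2$.

\begin{corollary}\label{dpp}
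Let $a$ be a measurable real function and $S=\sum_{s\in\Xi}a(s)$. Then (\ref{line}) holds with
$$u=u(\ell)=\frac12\iint_{|a(s)-a(t)|\ge\ell}|K(s,t)|^2\,ds\,dt+\int_{|a(s)|\ge\ell}\kappa(s)\,ds,$$
and (\ref{uniform}) holds with $v=\lim_{\ell\to0}u(\ell)$.
\end{corollary}

\begin{proof}
For a measurable function $z$ with $|z|=1$, the variance of the complex variable $\sum_{s\in\Xi}(z(s)-1)$ is
$$V(z)=\frac12\iint|z(s)-z(t)|^2|K(s,t)|^2\,ds\,dt+\int|z(s)-1|^2\kappa(s)\,ds.$$
We claim that $|\EE\prod_{s\in\Xi}z(s)|\le e^{-V(z)/2}$. Suppose first that $K$ has finite rank and $z$ takes finitely many values. The numbers of points in the level sets of $z$ have generating function $\det(I-\Lambda+\sum_jz_j\Lambda^{1/2}\Gamma_j\Lambda^{1/2})$, where $\Lambda=\mathrm{diag}(\lambda_k)$ and $\Gamma_j$ is the Gram matrix of the $\phi_k$ on the $j$-th set. The $\Gamma_j$ are positive semidefinite, so this polynomial is stable \cite{bbl}. The claim then follows from (\ref{fourier}) and (\ref{var}) with $z_0=1$.

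In general $\EE\prod z(s)$ is the Fredholm determinant $\det(I+(z-1)K)$. Both sides of the claim are therefore continuous under trace norm convergence of $K$ and pointwise convergence of $z$, and the claim follows. With $z=e^{\ii\theta a}$ we obtain (\ref{char}) and (\ref{jensen}) with integrals in place of sums, and the proof of (\ref{line}) applies. Finally, take $r=0$ and let $\ell\to0$.
\end{proof}

\section{Optimal bounds for fixed degree, multiplicity and rank}\label{optimal}

In this section $X$ is strongly Rayleigh, $G$ is torsion-free and $v>0$. The weights generate a free abelian group of finite rank, which has a homomorphism into $\ZZ$ that is injective on the set of all differences $a_i-a_j$. Applying it cannot decrease the largest atom of $S$. Thus in \S\ref{degree} and \S\ref{mult} we may assume that the weights are integers.

\subsection{Sums of fixed degree}\label{degree}

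Recall that $X_1+\cdots+X_m\le n$, and define
$$B_n(v)=\frac1\pi\int_0^\pi\Big(1-\frac{4v}n\sin^2\xi\Big)_+^{n/2}d\xi,\qquad\eta_n=\max_{0\le v\le n/4}\sqrt v\,B_n(v).$$
For even $n$, it is shown in \cite{bcv} that $\eta_n$ is the optimal constant for a sum of $n$ independent Bernoulli trials. It remains optimal in our setting, however large $m$ is.

\begin{proposition}
For $n\ge2$ we have $\PP(S=x)\le B_n(v)$ and $\sqrt v\,\PP(S=x)\le\eta_n$. If $n$ is even, the first bound is attained for every $v\le n/4$, and so the second one is attained as well.
\end{proposition}

\begin{proof}
The function $y\mapsto(1-y)_+^{n/2}$ is convex, so Lemma \ref{key} gives
$$|\EE e^{\ii tS}|\le\sum_{a_i\ne a_j}\frac{c_{ij}}v\Big(1-\frac{4v}n\sin^2\frac{(a_i-a_j)t}2\Big)_+^{n/2}.$$
Averaging over $t\in[0,2\pi]$ proves the first bound. When $s=4v/n\ge1$, the substitution $y=\sqrt s\sin\xi$ gives
$$\sqrt s\,B_n(v)=\frac2\pi\int_0^1\frac{(1-y^2)^{n/2}}{\sqrt{1-y^2/s}}\,dy,$$
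which decreases with $s$. Hence $\sqrt v\,B_n(v)\le\eta_n$ for all $v$.

For even $n$ and $v=np(1-p)$ take, as in \cite{bcv}, unit weights and independent trials, half with success probability $p$ and half with $1-p$. Then $S-n/2$ has characteristic function $(1-4p(1-p)\sin^2\frac t2)^{n/2}$, so that $\PP(S=n/2)=B_n(v)$.
\end{proof}

\subsection{Sums with many different jumps}\label{mult}

For each pair $\{b,-b\}$ with $b\ne0$, add up the $c_{ij}$ with $a_i-a_j=\pm b$. List the positive totals as $v_1\ge v_2\ge\cdots\ge v_R$, and let $\pm b_1,\ldots,\pm b_R$ be the corresponding differences. Thus $\sum_kv_k=v$.

We use a case of Gabriel's rearrangement inequality \cite[Theorem 374]{hlp}. Let $f$ be an even, finitely supported probability distribution on $\ZZ$ with its maximum at $0$, and let $\tilde f$ be its rearrangement that is even and nonincreasing on $\NN$. Then the convolution powers satisfy $f^{*N}(0)\le\tilde f^{*N}(0)$ for every $N$.

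\begin{theorem}\label{halasz}
For every $x$ we have
\begin{equation}\label{rearr}
\PP(S=x)\le\frac1{2\pi}\int_0^{2\pi}\exp\Big(-\sum_{k=1}^Rv_k(1-\cos kt)\Big)dt,
\end{equation}
and this is optimal for every sequence $v_1\ge\cdots\ge v_R$. If $v_1\le v/q$ for a positive integer $q$, then
\begin{equation}\label{explicit}
\PP(S=x)\le\PP(W=0)\le e^{-v}+\frac1{q\sqrt v}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Gabriel's inequality, for large $N$, to
$$f=\Big(1-\frac vN\Big)\delta_0+\sum_k\frac{v_k}{2N}(\delta_{b_k}+\delta_{-b_k}).$$
The rearrangement $\tilde f$ is obtained by replacing $b_k$ with $k$. As $N\to\infty$, the characteristic function of $f^{*N}$ converges uniformly to that of $W$, and that of $\tilde f^{*N}$ converges uniformly to the integrand in (\ref{rearr}). Hence $\PP(W=0)$ is at most the right hand side of (\ref{rearr}), and we conclude by Theorem \ref{T}(a). Optimality follows from Theorem \ref{T}(b) with $a_k=k$, $c_{0k}=v_k$ and all other $c_{ij}=0$.

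To prove (\ref{explicit}), keep the $b_k$ fixed. By its Fourier representation, $\PP(W=0)$ is a convex function of $(v_1,\ldots,v_R)$. Each vertex of the polytope $\{0\le v_k\le v/q,\ \sum_kv_k=v\}$ has $q$ coordinates equal to $v/q$ and the others equal to $0$. Applying the first part at such a vertex, we get $\PP(W=0)\le\PP(W^*=0)$, where $W^*$ is a sum of $N$ independent steps uniform on $\{\pm1,\ldots,\pm q\}$ and $N$ is now Poisson with mean $v$.

Each step can be written as $U-(q+1)\epsilon$, with $U$ uniform on $\{1,\ldots,q\}$ and $\epsilon$ an independent fair Bernoulli trial. Condition on $N\ge1$ and on $U_2,\ldots,U_N$. The equation $W^*=0$ then determines both $U_1$ and $\epsilon_1+\cdots+\epsilon_N$, so its probability is at most
$$\frac1q\,2^{-N}\binom N{\lfloor N/2\rfloor}\le\frac1{q\sqrt{N+1}}.$$
Since $\PP(N=0)=e^{-v}$ and $\EE(N+1)^{-1}\le1/v$, the Cauchy--Schwarz inequality gives (\ref{explicit}).
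\end{proof}

To use this result it is enough to have a lower bound for the covariance as a quadratic form. For independent fair trials the next statement is the $m^{-3/2}$ bound of \cite{ss}.

\begin{corollary}\label{distinct}
Let $m\ge2$ and $\gamma>0$, and suppose that for all $w\in\RR^m$
$$\Var\Big(\sum_{i=1}^mw_iX_i\Big)\ge\gamma\sum_{i=1}^m(w_i-\bar w)^2,$$
where $\bar w$ is the average of the $w_i$. If $a_1,\ldots,a_m$ are distinct and $u=\gamma(m-1)/2$, then
$$\PP(S=x)\le e^{-u}+\frac1{\lfloor m/2\rfloor\sqrt u}.$$
\end{corollary}

\begin{proof}
Apply the hypothesis to the real and imaginary parts of $w_i=z_i-z_0$. By (\ref{var}),
$$V(z)\ge\frac\gamma m\sum_{1\le i<j\le m}|z_i-z_j|^2.$$
Hence (\ref{char}) and (\ref{main}) remain true if $W$ is built from the numbers $c'_{ij}=\gamma/m$ for $1\le i<j\le m$ and $c'_{0j}=0$. Their total is $u$. A given difference $\pm b$ occurs for at most $m-1$ pairs, so its mass is at most $2u/m$. We may thus apply (\ref{explicit}) with $q=\lfloor m/2\rfloor$.
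\end{proof}

\noindent{\sc Remark 4.} Theorem \ref{T} also gives an inverse theorem for real weights. Call a set $\{\langle\nu,g\rangle:\nu\in\ZZ^r\cap C\}$ an $(r,M)$-progression if $g\in\RR^r$ and $C$ is a symmetric convex set with at most $M$ lattice points. Arak's inequality \cite{az} (see also \cite{gz}) bounds the atoms of a compound Poisson law by $C_r(M^{-1}\beta^{-1/2}+\beta^{-(r+1)/2})$, where $\beta$ is the infimum of the mass of its L\'evy measure outside such a progression. Suppose that $\PP(S=x)=\rho>0$, let $u\ge(2C_r/\rho)^{2/(r+1)}$, and put $M=\lceil2C_r/(\rho\sqrt u)\rceil$. Applied to $W$, Arak's inequality forces $\beta\le u$. Thus a single $(r,M)$-progression contains all the differences $a_i-a_j$, except for a set of pairs whose $c_{ij}$ add up to at most $u$.

\subsection{Sums of higher rank}

For weights in $\RR^d$ the role of $v$ is played by
$$s=\min_{H}\ \frac1{d-\dim H}\sum_{a_i-a_j\notin H}c_{ij},$$
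where $H$ runs over the proper linear subspaces of $\RR^d$. Bounds of order $s^{-d/2}$ for independent signs go back to \cite{hal}, and packings of bases are used for this purpose in \cite{fjz}.

\begin{theorem}\label{rank}
For every $x\in\RR^d$ we have $\PP(S=x)\le(e^{-s}I_0(s))^d$, and hence $s^{d/2}\,\PP(S=x)\le\eta^d$. The first bound is optimal for all $s$ and $d$, and so is the constant $\eta^d$.
\end{theorem}

\begin{proof}
Assume $s>0$. For a pair $e=(i,j)$ write $b_e=a_i-a_j$. These vectors define a matroid of rank $d$, and by the definition of $s$ every set $F$ of pairs satisfies
$$\sum_{e\notin F}c_e\ge s\,(d-\mathrm{rank}\,F).$$
By the fractional form of Edmonds' base packing theorem \cite{edm}, these inequalities imply that there is a random basis $\mathcal B$ with $s\,\PP(e\in\mathcal B)\le c_e$ for all $e$. From (\ref{char}) and Jensen's inequality,
$$|\EE\chi(S)|\le\EE_{\mathcal B}\exp\Big(-s\sum_{e\in\mathcal B}(1-\mathrm{Re}\,\chi(b_e))\Big).$$
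For fixed $\mathcal B$, the exponential is the characteristic function of $\sum_{e\in\mathcal B}D^{(e)}b_e$, where the $D^{(e)}$ are independent copies of $D_s$. This sum vanishes only if all the $D^{(e)}$ do. Integrating over $\chi$ as in Theorem \ref{T} proves the bound. For optimality use Theorem \ref{T}(b), with $a_1,\ldots,a_d$ a basis of $\RR^d$, $c_{0i}=s$ and all other $c_{ij}=0$.
\end{proof}

We have not determined the optimal constant for odd degree $n$. We also do not know whether the factor $2$ in (\ref{line}), for $r=\ell/2$, can be removed when the interval is half open.

\section{An application to random spanning trees}\label{trees}

Let $T$ be a spanning tree of a finite connected graph, chosen with probability proportional to the product of given edge conductances. Assign distinct real weights $a_e$ to the edges and let $S=\sum_{e\in T}a_e$. The edge indicators $X_e$ are determinantal \cite{bp}, hence strongly Rayleigh, and their sum is constant. With $p_e=\PP(e\in T)$, inequality (\ref{uniform}) reads
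$$\sqrt{\textstyle\sum_ep_e(1-p_e)}\;\PP(S=x)\le\sqrt2\,\eta.$$
The constant is optimal among multigraphs: on a path with doubled edges, where the $k$-th pair has weights $2k$ and $2k+1$, the variable $S$ is a translate of an arbitrary sum of Bernoulli trials. On a well connected graph the atoms are much smaller.

\begin{proposition}\label{ust}
Let $T$ be a uniform spanning tree of a simple $d$-regular graph on $N\ge3$ vertices. Suppose that the second smallest eigenvalue $\lambda$ of its Laplacian satisfies $\lambda\ge1+\delta d$ with $\delta>0$. Then for any distinct real weights and every $x$
$$\PP(S=x)\le\frac{21}{\sqrt\delta\;d\,N^{3/2}}+e^{-\delta N/12}.$$
For fixed $\delta$ the order $d^{-1}N^{-3/2}$ is optimal on every such graph. In particular, the optimal order for the complete graph is $N^{-5/2}$.
\end{proposition}

\begin{proof}
Let $m=Nd/2$. Let $B$ be the signed $m\times N$ incidence matrix, with one column $b_k$ for each vertex $k$, and let $L=B^TB$ be the Laplacian. By \cite{bp}, the kernel of $T$ is the orthogonal projection $\Pi=BL^+B^T$ onto the range of $B$, where $L^+$ is the pseudoinverse.

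Let $w\in\RR^m$ have average $0$ and put $F=\mathrm{diag}(w)$. Since $BB^T\preceq2d\,\Pi$,
$$\Var\Big(\sum_ew_eX_e\Big)=\tr\big(F(I-\Pi)F\,\Pi\big)\ge\frac1{2d}\sum_k\|(I-\Pi)Fb_k\|^2.$$
Let $\bar w_k$ be the average of $w$ over the edges at $k$, and put $y_k=(F-\bar w_kI)b_k$. Then $(I-\Pi)Fb_k=(I-\Pi)y_k$. The vector $B^Ty_k$ vanishes at $k$. At the other end of an edge $e\ni k$ it equals $\bar w_k-w_e$, and it vanishes elsewhere. Hence $\|B^Ty_k\|=\|y_k\|$, so that $\|\Pi y_k\|^2\le\|y_k\|^2/\lambda$.

Let $E$ be the unsigned incidence matrix. We have $E^TE=2dI-L$, and the constant vector is an eigenvector of $EE^T$ for the top eigenvalue $2d$. Therefore $\|E^Tw\|^2\le(2d-\lambda)\|w\|^2$, and
$$\sum_k\|y_k\|^2=2\|w\|^2-\frac1d\|E^Tw\|^2\ge\frac\lambda d\|w\|^2.$$
Adding a constant to $w$ does not change the variance, so the hypothesis of Corollary \ref{distinct} holds with
$$\gamma=\frac1{2d}\Big(1-\frac1\lambda\Big)\frac\lambda d=\frac{\lambda-1}{2d^2}\ge\frac\delta{2d}.$$
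As $m\ge3$, we have $u=\gamma(m-1)/2\ge\delta N/12$ and $\lfloor m/2\rfloor\ge Nd/6$. The upper bound follows because $6\sqrt{12}<21$.

Conversely, take the weights $1,\ldots,m$. The $X_e$ are negatively correlated, so $\Var(S)\le m^2\sum_ep_e\le m^2N$. By Chebyshev's inequality, with probability at least $3/4$ the variable $S$ lies in a set of at most $4m\sqrt N+1$ integers. One of them has probability at least a constant times $d^{-1}N^{-3/2}$.
\end{proof}

\end{document}
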